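# Dilute electron gas with valley-dependent interactions in two dimensions

Claude

*Autonomous unpublished manuscript*

**The drop of the resistivity in high mobility silicon inversion layers is described by a one-loop renormalization group (RG) in which fifteen spin-valley channels share one interaction amplitude. No crystal symmetry enforces this equality. We remove it, for any number $N$ of spin-valley species, and analyze the resulting nonlinear flow. The geometric mean of the enhancement factors $1+\gamma_a$ is shown to grow at least as fast as in the symmetric theory. Hence there is no fixed point, the resistivity turns metallic however different the amplitudes are, and the known threshold for metallic behavior applies to this mean. The symmetric resistivity curve, however, is followed to its end only if the symmetry is exact. A small anisotropy $\delta$ advances the magnetic instability by an amount proportional to $\delta^{1/N^2}$, with a coefficient that we find exactly. Generically only one multiplet then diverges. For silicon this gives five types of instability, with exact one-loop exponents.**

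Near the two-dimensional metal-insulator transition, the resistivity of the best Si-MOSFETs passes through a maximum on cooling and then falls about fivefold. (For a review, see Ref. [1].) Punnoose and Finkel'stein [2] accounted for this by extending the RG theory of the disordered electron liquid [3,4] to two distinct valleys. For $n_v$ valleys, set $N=2n_v$ and $n=N^2-1$. Their equations are

$$\frac{dg}{d\xi}=g^2[c_0-n\Phi(x)],\qquad \frac{dx}{d\xi}=\frac g2x^2,\qquad \Phi(x)=\frac{x\ln x}{x-1}-1. \tag{1}$$

Here $g=(e^2/\pi h)\rho$, $\xi$ is the logarithmic scale, $x=1+\gamma_2$, and $c_0=n_v+1$ (or $c_0=1$ if weak localization is suppressed). For two valleys, Eq. (1) gives a universal curve with a maximum at $x^*\approx1.46$. The amplitude eventually diverges, but at a scale so remote that Ref. [2] regarded the instability as unimportant.

Later work tested this description [5], included spin splitting, valley splitting and intervalley scattering [6,7], and reached two loops at infinite $n_v$ [8]. The work closest to ours is that of Burmistrov, Gornyi and Tikhonov [9], reviewed in Ref. [10]. It gives the one-loop equations for $N=4$ with unequal amplitudes, notes that the symmetric flow is unstable, and analyzes a three-parameter family appropriate to double quantum wells. To our knowledge it has remained open whether the metallic behavior survives for general amplitudes, how far the universal curve extends, and where the flow ends. These are the questions answered here.

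Let $t_a$, $a=1,\dots,n$, be traceless Hermitian matrices with ${\rm tr}\,t_at_b=\delta_{ab}$ and $[t_a,t_b]=if_{abc}t_c$. The weights $w_{abc}=(N/2)f_{abc}^2$ are fully symmetric and obey $\sum_{bc}w_{abc}=N^2$. The disorder does not distinguish the $N$ species. We require only that the interaction be invariant under a group $G$ that acts irreducibly on the species and splits the $t_a$ into mutually inequivalent multiplets.

The diffusion constant $D$ and the frequency renormalization $z$ are then common to all species, and each multiplet has one amplitude $\Gamma_a$. We write

$$Z_a=z+\Gamma_a,\qquad x_a=Z_a/z=1+\gamma_a>0.$$

In the Coulomb singlet channel $\Gamma_0=-z$.

In silicon, $G$ is generated by spin rotations, valley phase rotations and the exchange of the valleys. There are five multiplets, $\tau_z,\ \tau_\perp,\ \sigma,\ \sigma\tau_z,\ \sigma\tau_\perp$, of dimensions $1,2,3,3,6$. If $G$ is instead the group of products of Pauli matrices, all fifteen amplitudes may differ.

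Let a prime denote the derivative with respect to $s$, where $ds=g\,d\xi/2$, and put $S=\sum_ax_a$. The RG equations are

$$x_a'=x_a(N^2x_a-S)+\sum_{bc}w_{abc}\,\beta(x_a;x_b,x_c), \tag{2}$$

$$(\ln z)'=S-N^2,\qquad (\ln g)'=2\Big[c_0-\sum_a\Phi(x_a)\Big], \tag{3}$$

where

$$\beta(x_1;x_2,x_3)=\frac{x_2+x_3}{2}-x_1-(x_1-x_2)(x_1-x_3)L(x_2,x_3),$$

$$L(x,y)=\int_0^\infty\frac{d\omega}{(\omega+x)(\omega+y)}=\frac{\ln(x/y)}{x-y}.$$

For equal amplitudes they reduce to Eq. (1), and for $N=4$ they agree with Refs. [9,10]. The equation for $g$ is the usual sum of one interaction correction per channel [10,11] and the weak localization term.

To obtain the other two equations for any $N$, we use the response to a time-dependent rotation of the species, in the spirit of Ref. [12]. With $\nu$ the density of states per species and replica indices suppressed, the action is [3]

$$\mathcal A=\nu\!\int\! d^2r\Big\{\pi{\rm Tr}\Big[\frac D4(\nabla Q)^2-z\hat\varepsilon(Q-\Lambda)\Big]+\frac1{2T}\sum_{\omega}\sum_{a=0}^n\Gamma_a\varphi_a(\omega)\varphi_a(-\omega)\Big\}.$$

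Here $\Lambda={\rm sgn}\,\hat\varepsilon$ and $\varphi_a(\omega)=-\pi T\sum_\varepsilon{\rm tr}\,t_a(Q-\Lambda)_{\varepsilon+\omega,\varepsilon}$.

Consider $Q={\rm sgn}(\hat\varepsilon-\Omega t_a)$ in every replica, at $T\to0$. It has $\varphi_b(0)=\Omega\delta_{ab}$. It commutes with both $\hat\varepsilon$ and the mean field $\Gamma_a\Omega t_a$, and so is an exact saddle point. Its free energy density is $\nu Z_a\Omega^2/2$, and the correction to this quantity gives the flow of $Z_a$.

Let $\alpha$ be the matrix of the operation $\Omega[t_a,\cdot\,]$, so that $|\alpha_{bc}|^2=\Omega^2f_{abc}^2$. In its eigenbasis there are $(\omega-\alpha)/2\pi T$ electron-hole pairs of frequency $\omega>\alpha$, each with inverse propagator $Dq^2+z\omega+\Gamma_a\alpha$. The determinant of the free modes drops out in the replica limit. With $\Gamma$ and $Z$ the diagonal matrices of amplitudes, the Gaussian integral leaves

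$$F_1=\frac12\int_q T\sum_\omega{\rm tr}\ln\Big[1+\Gamma\,\frac{|\omega-\alpha|}{Dq^2+{\rm sgn}(\omega-\alpha)(z\omega+\Gamma_a\alpha)}\Big]. \tag{4}$$

For $\omega>\|\alpha\|$ the determinant in Eq. (4) equals

$$\frac{\det[Dq^2+Z\omega+(Z_a-Z)\alpha]}{\det[Dq^2+z\omega+\Gamma_a\alpha]},$$

and negative frequencies give the mirror image. We extend this expression down to $\omega=0$ and expand its logarithm to second order in $\alpha$. The first order vanishes because $\alpha_{bb}=0$.

The error made in the window $|\omega|<\|\alpha\|$ is linear in $\Gamma$ for the fast modes, $Dq^2\gg Z\Omega$. It is restored using $\int d\omega\,[\,|\omega-\alpha|-{\rm sgn}(\omega)(\omega-\alpha)]=\alpha^2$, which gives the term $\Gamma_b$ below. Altogether, the part of $F_1$ that depends on $\Omega$ is

$$\frac{\Omega^2}{4\pi}\int_q\frac1{Dq^2}\sum_{bc}f_{abc}^2\Big[\Gamma_b+\frac{\Gamma_a^2}{z}-(Z_a-Z_b)(Z_a-Z_c)L(Z_b,Z_c)\Big].$$

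A momentum shell gives $\int_q1/Dq^2=d\xi/4\pi D$, and $g=1/(2\pi^2N\nu D)$. Hence

$$Z_a'=N^2Z_a^2/z-N^2Z_a+\sum_{bc}w_{abc}\,\beta(Z_a;Z_b,Z_c). \tag{5}$$

At $\Omega=0$ the Euler–Maclaurin formula gives the term $-(\pi T^2/6)\,{\rm tr}\,\Gamma\int_q1/Dq^2$ in Eq. (4). Comparison with $-(\pi^2/6)N\nu zT^2$ yields $z'={\rm tr}\,\Gamma=z(S-N^2)$. Together with Eq. (5), this gives Eq. (2).

Our first result is that this flow has a monotonic quantity. Let $X=(\prod_ax_a)^{1/n}$, with initial value $X_0$. Let $x_{\rm sym}=1/(X_0^{-1}-s)$ and $g_{\rm sym}$ be the solution of Eq. (1) that starts from the same $X_0$ and $g$. For arbitrary positive initial values $x_a$,

$$X'\ge X^2,\qquad \frac{dg}{d\xi}\le g^2[c_0-n\Phi(X)],\qquad g(s)\le g_{\rm sym}(s). \tag{6}$$

Moreover, the flow ends at some $s_*\le1/X_0$, where $X\to\infty$, and the corresponding values $\xi_*$ and $g_*>0$ are finite.

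Thus there are no fixed points or cycles with all $x_a$ positive and finite. Every trajectory reaches $X=x^*$, the root of $n\Phi=c_0$, unless it starts above it, and from then on the resistivity decreases. The symmetric flow shows that this threshold cannot be lowered.

To prove this, divide Eq. (2) by $x_a$, sum over $a$, and use the symmetry of $w_{abc}$:

$$n(\ln X)'=S+J,\qquad J=\frac13\sum_{abc}w_{abc}\,j(x_a,x_b,x_c), \tag{7}$$

where $j(x_1,x_2,x_3)=\sum_{\rm cyc}\beta(x_1;x_2,x_3)/x_1$. The key fact is that $j$ is the integral of a square:

$$j=\frac1{2x_1x_2x_3}\int_0^\infty d\omega\Big[\sum_{\rm cyc}\frac{x_1(x_2-x_3)}{\omega+x_1}\Big]^2. \tag{8}$$

Indeed, the three diagonal terms on the right give

$$\sum_{\rm cyc}\frac{(x_2-x_3)^2}{2x_2x_3}=\sum_{\rm cyc}\Big[\frac{x_2+x_3}{2x_1}-1\Big],$$

and the cross terms give $-\sum_{\rm cyc}(x_1-x_2)(x_1-x_3)L(x_2,x_3)/x_1$. Therefore $J\ge0$. Since $S\ge nX$, it follows that $X'\ge X^2$ and $X\ge x_{\rm sym}$.

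Next, $\Phi(e^{2k})=k+k\coth k-1$ is increasing and convex in $k$. Hence $\sum_a\Phi(x_a)\ge n\Phi(X)\ge n\Phi(x_{\rm sym})$, which completes the proof of Eq. (6).

To control the end of the flow, write

$$\beta=x_1-x_1^2L+\psi,\qquad \psi=x_1[(x_2+x_3)L-2]+\Big[\frac{x_2+x_3}2-x_2x_3L\Big], \tag{9}$$

with $L=L(x_2,x_3)$. The logarithmic mean $1/L$ lies between the geometric and arithmetic means. Hence $\psi\ge0$, and $\psi$ is of second order in $x_2-x_3$.

Let $x_+$ and $x_-$ be the largest and smallest of the $x_a$, and let $\kappa=x_+/x_-$. Equation (9) gives the lower bounds, and the definition of $\beta$ the upper bounds, in

$$0\le\frac{\beta(x_-;x_b,x_c)}{x_-}\le\kappa-1,\qquad 1-\kappa\le\frac{\beta(x_+;x_b,x_c)}{x_+}\le0. \tag{10}$$

In particular $(\ln x_+)'\le N^2x_+$ and $(\ln x_-)'\ge-S$. The solution can therefore be continued as long as $\int S\,ds$ is finite. At $s_*$ this integral diverges, and so does $X$, by Eq. (7).

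Put $h=s_*-s$. Integrating $X'\ge X^2$ up to $s_*$ gives $X\le1/h$. With $\ln_+=\max(\ln,0)$,

$$-1\le\Phi(x)\le\ln_+x\le hx+\ln_+(1/h),$$

$$\int_0^{s_*}hS\,ds=\int_0^{s_*}\!ds\int_0^sS\le n\int_0^{s_*}\ln\frac1{X_0h}\,ds<\infty. \tag{11}$$

Thus $\ln g$ has a finite limit, and $\xi_*=\int 2\,ds/g$ is finite.

We now ask how long the symmetric curve is followed. Measure the anisotropy by $\theta=1-1/\kappa$. Equations (2) and (10) give

$$N^2(x_--2)\le(\ln\theta)'\le N^2x_-. \tag{12}$$

If $\kappa$ stayed bounded, $\int x_-\,ds$ would diverge together with $\int S\,ds$, and a nonzero $\theta$ would exceed 1. Hence $\kappa$ is unbounded on every trajectory that is not exactly symmetric.

The growth rate is best seen in the variables $u_a=1/Z_a$. Equations (5) and (9) give

$$u_a'=-\frac{N^2}{z}+\sum_{bc}w_{abc}\,[L(Z_b,Z_c)-u_a^2\psi],$$

with $\psi$ evaluated at $(Z_a,Z_b,Z_c)$. For bounded $\kappa$, therefore,

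$$u_a'=-\frac{N^2}z+\sum_bW_{ab}u_b+O(\theta^2u_a),\qquad W_{ab}=\sum_cw_{abc}. \tag{13}$$

The matrix $W$ is symmetric, and the constant vector is an eigenvector. On $G$-invariant vectors $\delta_a$ with zero sum, its eigenvalues are $\pm N$. To see this, note that $\sum_b\delta_bt_b^2=0$ by Schur's lemma. Expanding the double commutator in $W_{ab}=(N/2)\,{\rm tr}\,t_a[t_b,[t_b,t_a]]$ then gives

$$(W\boldsymbol\delta)_a=-N\sum_b\delta_b\,{\rm tr}(t_at_bt_at_b).$$

Thus $W$ multiplies the two-particle operator $\sum_b\delta_b\,t_b\otimes t_b$ by $-N$ times the exchange of the two particles. The product is again $G$-invariant with vanishing partial traces, so $W^2=N^2$ on these vectors. The eigenvalue $+N$ belongs to interactions acting on antisymmetric pairs of species.

Along the symmetric flow $(\ln Z)'=N^2(x-1)$. To first order, a relative anisotropy of the $x_a$ is therefore multiplied by

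$$(x/X_0)^{N^2}e^{-(N^2\mp N)s},\qquad s=1/X_0-1/x. \tag{14}$$

For comparison, Eq. (1) integrates to

$$\ln g_{\rm sym}=2n\,[{\rm Li}_2(1/x)-\ln x\,\ln(1-1/x)-1/x]-2c_0/x+{\rm const}.$$

For two valleys, the symmetric resistivity falls by a factor of about $2\times10^6$ between its maximum and the instability. The first factor of five is reached at $x\approx2.73$, where Eq. (14), started at the maximum, already equals about 500 or 39. In this linear estimate, an anisotropy of 0.2% of the first kind, or 3% of the second, becomes of order unity within the range fitted in Ref. [2].

Our second result makes this quantitative beyond the linear regime. Let $\ln x_a(0)=\ln X_0+\delta_a$ with $\sum_a\delta_a=0$. Let $\delta=\max|\delta_a|\to0$ at fixed $X_0$ and fixed ratios of the $\delta_a$. Define

$$\mathbf d=e^{W/X_0}\boldsymbol\delta=\Big[\cosh\frac N{X_0}+\frac WN\sinh\frac N{X_0}\Big]\boldsymbol\delta,\qquad P(v)=\prod_a(v-d_a).$$

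The instability is then advanced by $\Delta=1/X_0-s_*$, where

$$\Delta=[1+o(1)]\,\frac{e^{-1/X_0}}{X_0}\int_{d_{\max}}^\infty\Big[\frac{d}{dv}P^{1/(nN^2)}-\frac{P^{-1/N^2}}{N^2}\Big]dv, \tag{15}$$

and the final resistivity obeys

$$\ln(g_*/g_{*,\rm sym})=2n\Delta\ln(1/\Delta)+O(\Delta). \tag{16}$$

The integrand in Eq. (15) is positive by the inequality of the means, and the integral is homogeneous of degree $1/N^2$ in $\mathbf d$. For two valleys, $\Delta\propto\delta^{1/16}$.

For the derivation, set $z(0)=1$, fix $K>1$, and let $s_K$ be the first point at which $\kappa=K$. Up to $s_K$, the quantity $J$ is bounded and $(1-\theta)S/n\le x_-\le S/n$. Equations (7) and (12) give

$$(\ln\theta)'\le N^2(\ln X)',\qquad \Big(\ln\frac{\theta}{1-\theta}\Big)'\ge N^2(\ln X)'-{\rm const}.$$

Hence $\theta\asymp\delta X^{N^2}$, meaning equality up to factors bounded independently of $\delta$. Since $ds\le dX/X^2$, we also have $\int_0^s\theta^k\,ds=O(\theta^k/X)$ for $k\ge1$.

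The running deficit $\Delta(s)=1/X_0-s-1/X$ obeys $\Delta'=(S+J)/(nX)-1=O(\theta^2)$, because $J=O(\theta^2)$ by Eq. (8). Thus $\Delta(s)=O(\theta^2/X)$.

Consider the stage from the first point where $\theta$ equals a small number $\theta_0$ up to $s_K$. There $X\asymp\delta^{-1/N^2}$ and $s=1/X_0-o(1)$. The error term in Eq. (13) is $O(\theta)$ times the spread of the $u_a$, and $\int\theta\,ds\to0$. Gronwall's inequality then gives

$$X_0u_a=v-d_a+o(\delta),\qquad v'=-\frac{N^2X_0}{z}[1+o(1)],$$

where $v\asymp\delta$ is the mean of the $X_0u_a$.

Equations (3) and (7) also give $(n\ln X-\ln z)'=N^2+J$, with $\int J\,ds\to0$. Combining this with $x_a=1/(zu_a)$, we find

$$z\simeq e^{-1/X_0}P^{-1/N^2},\qquad \frac1X\simeq\frac{e^{-1/X_0}}{X_0}P^{1/(nN^2)}.$$

The increment of $\Delta(s)$ during this stage is therefore the expression in Eq. (15), taken between the corresponding limits.

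The earlier increment is $O(\theta_0^{2-1/N^2}\delta^{1/N^2})$. The later one lies between 0 and $1/X(s_K)$. In units of $\delta^{1/N^2}$ it vanishes as $K\to\infty$, because then $v\to d_{\max}$. Taking $\delta\to0$, and afterwards $\theta_0\to0$ and $K\to\infty$, proves Eq. (15).

For Eq. (16), note that the symmetric flow runs for an extra interval $\Delta$. There $\Phi=-\ln(1/X_0-s)+O(1)$, which gives the leading term. On the common interval, the nonnegative difference $\sum_a\Phi(x_a)-n\Phi(x_{\rm sym})$ integrates to $O(\Delta)$. Indeed, up to $s_2$ (that is, $K=2$) it is $O(\theta^2)$. The remaining interval has length at most $1/X_2\asymp\Delta$, where $X_2=X(s_2)$. On it,

$$\Phi(x_{\rm sym})\ge\ln X_2-O(1),\qquad \Phi(x_a)\le\ln X_2+hx_a+\ln_+\frac1{hX_2},$$

and the estimate (11), restarted at $s_2$, bounds the integral of the last two terms by $O(1/X_2)$.

Our third result identifies the instability. Suppose that $d_{\max}$ is attained on a single multiplet $\mathcal M$, of dimension $p$, as is generically the case. For $b\notin\mathcal M$ define

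$$y_b=\frac1p\sum_{a\in\mathcal M,\;c\notin\mathcal M}w_{abc},\qquad r=N^2-p-\frac1p\sum_{a\in\mathcal M;\;b,c\notin\mathcal M}w_{abc}L(y_b,y_c). \tag{17}$$

Only positive $y_b$ occur in the last sum. The inequality $L\le(1/y_b+1/y_c)/2$ shows that $r\ge1$. For all sufficiently small $\delta$, only the amplitude on $\mathcal M$ diverges, and as $s\to s_*$,

$$x_+\simeq\frac1{r(s_*-s)},\qquad x_b\to y_b,\qquad z\propto(\xi_*-\xi)^{-p/r},\qquad Z_+\propto(\xi_*-\xi)^{-1-p/r}. \tag{18}$$

To prove this, call a channel outside $\mathcal M$ *driven* if $y_b>0$ and *idle* otherwise. The idle channels span the generators orthogonal to $\mathcal M$ whose commutators map $\mathcal M$ into itself. By the Jacobi identity and the invariance of the trace, they are closed under commutation. Hence $w_{bcd}=0$ if $b$ is driven and $c,d$ are both idle.

Start at $s_K$ with $K$ large, and use the variable $\ell=\int_{s_K}^sx_+\,ds$. Put

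$$Y=\max\big(1,\max_{b\notin\mathcal M}x_b\big),\qquad \mu=(Y/x_+)(1+\ln\kappa).$$

The formula for $u_a$ above shows that at $\ell=0$ all the $x_a$ are large when $\delta$ is small. It also gives $Y/x_+\le C/K$ and $Y/x_-\le C$, with $C$ independent of $K$.

Assume for the moment that $\mu$ and $\int\mu\,d\ell$ are small, and that $Y/x_b$ is bounded for the driven channels. We use $L(x,y)\le(1+|\ln(x/y)|)/\max(x,y)$. For $b\notin\mathcal M$, the terms $\beta(x_b;x_c,x_d)/x_+$ then fall into three cases:

- If exactly one of $c,d$ is in $\mathcal M$, the term is $1/2+O(\mu)$.
- If both are in $\mathcal M$, or neither is but one is driven, it is $O(\mu)$.
- If both are idle, it is bounded above by $O(\mu)$, because $-(x_b-x_c)(x_b-x_d)\le(x_c-x_d)^2/4$. This case occurs only for idle $b$.

For $a\in\mathcal M$, the term $\beta/x_+^2$ equals $-L(x_b,x_c)+O(\mu)$ if $b,c\notin\mathcal M$, and is $O(\mu)$ otherwise. Equation (2) becomes

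$$\frac{dx_b}{d\ell}=p(y_b-x_b)+O(\mu)\,x_b\quad(\text{driven}),\qquad \frac{dx_b}{d\ell}\le-px_b+O(\mu)(1+x_b)\quad(\text{idle}),$$

$$\frac{d\ln x_+}{d\ell}=N^2-p-\sum_{b,c\notin\mathcal M}w_{abc}L(x_b,x_c)+O(\mu).$$

A driven amplitude thus equals $y_b+[x_b|_{\ell=0}-y_b]e^{-p\ell}$ up to a factor close to one. An idle amplitude is at most $2x_b|_{\ell=0}\,e^{-p\ell}$ plus a small constant. This reproduces the bound on $Y/x_b$ with a constant independent of $K$.

Since $L$ decreases in both arguments, it also gives $d\ln x_+/d\ell\ge r/2$. Equation (10) gives $d\ln\kappa/d\ell\le2N^2$. Therefore

$$\mu\le\frac{\rm const}{K}\,e^{-r\ell/2}\,(1+\ln K+2N^2\ell),$$

and for large $K$ the assumptions can never fail.

All errors now decay exponentially. It follows that $x_b\to y_b$, $x_+\propto e^{r\ell}$ and, by Eq. (3), $z\propto e^{p\ell}$. Finally, $s_*-s=\int_\ell^\infty d\ell/x_+$ and $\xi_*-\xi\simeq2(s_*-s)/g_*$. This proves Eq. (18).

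For two valleys, $w_{abc}=2$ when the Pauli products $b$ and $c$ anticommute and their product is proportional to $a$, and $w_{abc}=0$ otherwise. For example, if $\mathcal M=\tau_\perp$, then $y=2$ for $\sigma\tau_z$ and $y=1$ for $\sigma\tau_\perp$. Six ordered pairs contribute for each $a$, so $r=14-12L(1,2)$. The five possibilities in silicon are as follows.

| $\mathcal M$ | $p$ | Limits of $x$ for $(\tau_z,\tau_\perp,\sigma,\sigma\tau_z,\sigma\tau_\perp)$ | $r$ | $p/r$ |
|---|---|---|---|---|
| $\tau_z$ | 1 | $(\infty,\,2,\,0,\,0,\,2)$ | $7$ | $1/7$ |
| $\tau_\perp$ | 2 | $(0,\,\infty,\,0,\,2,\,1)$ | $14-12\ln2$ | $0.352$ |
| $\sigma$ | 3 | $(0,\,0,\,\infty,\,4/3,\,4/3)$ | $4$ | $3/4$ |
| $\sigma\tau_z$ | 3 | $(0,\,2,\,0,\,\infty,\,2/3)$ | $13-6\ln3$ | $0.468$ |
| $\sigma\tau_\perp$ | 6 | $(0,\,1,\,0,\,2/3,\,\infty)$ | $10-12\ln(3/2)$ | $1.169$ |

Each occurs for an open set of initial amplitudes, since $e^{W/X_0}$ is invertible. The exponent $p/r$ governs the specific heat coefficient, and equals 15 in the symmetric theory. When the spin channel wins, the spin susceptibility diverges with exponent $7/4$ instead of 16.

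As a check, take the larger symmetry of a double quantum well, in which $\sigma$ and $\sigma\tau_z$ form one multiplet. Equation (17) gives $y=1$ for the interwell channels, $y=0$ for $\tau_z$, and $p/r=3$. This is the endpoint of two separate wells found in Ref. [9].

*In conclusion*, the metallic behavior obtained in Ref. [2] does not depend on the equality of the interaction amplitudes. It follows in general from the growth of their geometric mean, and the symmetric solution bounds the resistivity from above at equal $s$. The remoteness of the instability, in contrast, does depend on this equality. A weak anisotropy cuts off the universal curve according to Eqs. (15) and (16), and generically selects a single divergent multiplet.

Finally, a few remarks on the range of these results.

They are statements about the one-loop equations. As in Ref. [2], the Cooper channel interaction is omitted, and the temperature must exceed the valley splitting and the intervalley scattering rate. Higher loops take over when $gx_+$ is no longer small, so Eq. (18) describes the approach to the instability and not the ordered state. The window in which it applies widens as the bare $g$ decreases.

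Equation (6) and the unbounded growth of $\kappa$ hold for anisotropy of any size. Equations (15), (16) and (18) are proved for small $\delta$, and we have not classified the endpoints of all strongly anisotropic trajectories. Because the exponent $1/16$ is so small, Eq. (15) is only a rough guide at realistic $\delta$, where the linear estimate (14) is more useful.

The intervalley Coulomb amplitudes in silicon are expected to be weak [2], and we have not calculated them. Equation (14) indicates how weak they must be for the universal curve to hold over the observed range.
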